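# Tight Erdős–Pósa bounds for labelled and rooted minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruhn, Joos and Schaudt characterised the 2-connected labelled graphs $H$ whose labelled expansions have the Erdős–Pósa property. Their bounding function is at least exponential. We show that for every such $H$ the optimal function is $\Theta(k\log k)$. The same method gives the bound $|H|^{O(1)}k\log k$ for planar graphs $H$ with roots on the outer face. This proves a conjecture of Dumas, Hodor, Mazur, Micek, Rambaud and Stamoulis. Without roots, it answers a question of Cames van Batenburg, Huynh, Joret and Raymond.

## 1. Introduction

For a family $\mathcal F$ of subgraphs of a graph, let $\nu(\mathcal F)$ be the largest number of disjoint members, and $\tau(\mathcal F)$ the smallest number of vertices meeting all members. The *Erdős–Pósa property* says that $\tau$ is bounded by a function of $\nu$.

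In a *labelled graph* every vertex carries a set of labels. An *$H$-expansion* consists of disjoint trees $X_v$ for $v\in V(H)$, together with one $X_u$–$X_v$ edge for each $uv\in E(H)$. Let $H$ be 2-connected and labelled. The expansion is *labelled* if, for every label $\alpha$ of a vertex $v$ and any two neighbours $u,u'$ of $v$, the path from $X_u$ through $X_v$ to $X_{u'}$ has a vertex in $X_v$ labelled $\alpha$.

For $T\subseteq V(H)$ and $S\subseteq V(G)$, a *model of $(H,T)$ in $(G,S)$* is an $H$-minor model in $G$ in which the branch set of each vertex of $T$ meets $S$.

### Previous results

**Labelled minors.** Bruhn, Joos and Schaudt [1] determined the 2-connected $H$ whose labelled expansions have the Erdős–Pósa property. When each vertex has at most one label, the condition is that $H$ has a plane drawing with all labelled vertices on the outer cycle, and that this cycle is covered by two paths, each using only one label. Their bounding function satisfies $f(k)\ge 2f(k-1)$.

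The bound $O(k\log k)$ was known for unlabelled $H$ [3], and for cycles and long cycles through one prescribed set [14, 2]. To my knowledge it was open already for cycles meeting two prescribed sets, whose Erdős–Pósa property is due to Huynh, Joos and Wollan [11].

**Rooted minors.** For connected plane $H$ with $T$ on the outer face, the Erdős–Pósa property is proved in [10]. A characterisation for several root sets is given in [16]. Dumas et al. [7] record the bound $\widetilde O(k^{33})$, whose exponent comes from the grid theorem. They conjecture $O(k\log k)$ [7, Conjecture 41] and prove this for a triangle with one root.

**Ordinary planar minors.** Chekuri and Chuzhoy [4] obtain $|H|^{O(1)}k\log^{O(1)}k$. Cames van Batenburg et al. [3] obtain $c(H)\,k\log k$ with a constant not known to be computable. They ask whether $c(H)$ can be polynomial in $|H|$.

### New results

**Theorem 1.** *Let $H$ be a 2-connected labelled graph whose labelled expansions have the Erdős–Pósa property. Then every labelled graph has either $k$ disjoint labelled $H$-expansions or a set of at most $c(H)\,k\log(k+1)$ vertices meeting all of them. For every such $H$ the order $k\log k$ is best possible. In $K_r$-minor-free graphs, $c(H,r)\,k$ vertices suffice.*

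**Theorem 2.** *There is an absolute constant $C$ with the following property. Let $H$ be a plane graph with $|H|\ge2$, not necessarily connected, and let $T$ be a set of vertices on its outer face. Then every $(G,S)$ has either $k$ disjoint models of $(H,T)$ or a set of at most $|H|^Ck\log(k+1)$ vertices meeting all of them.*

Theorem 2 proves the conjecture of [7], and the case $T=\emptyset$ answers the question of [3].

Both theorems follow from one general statement. Fix a graph $G$ and sets $A,B\subseteq V(G)$, which may overlap.

- A subgraph is **$w$-rich** if it has a bramble of order at least $w$ all of whose elements meet both $A$ and $B$.
- A subgraph $G'$ is **strongly $t$-rich** if it has a tangle of order greater than $t$ such that, whenever $|Z|<t$, the large block of $G'-Z$ meets both $A$ and $B$.

As in [1], the *large block* is the unique block of $G'-Z$ whose vertex set together with $Z$ is contained in no small side of the tangle.

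**Theorem 3.** *Let $\mathcal F$ be a family of connected subgraphs of $G$, each meeting both $A$ and $B$. Suppose $\nu(\mathcal F)\le k$, where $k\ge1$, and let $w,t\ge2$.*

*(i) If every $w$-rich subgraph contains a member of $\mathcal F$, then $\tau(\mathcal F)\le w^{O(1)}k\log(k+1)$.*

*(ii) If all members are 2-connected and every strongly $t$-rich subgraph contains one, then $\tau(\mathcal F)\le c(t)\,k\log(k+1)$.*

For example, (ii) applies directly to cycles meeting two prescribed sets.

The main step turns a large minimum hitting set into $O(\tau)$ paths whose intersection graph has bounded degree and keeps large treewidth after linearly many deletions. We then extract members of $\mathcal F$ using $O(\log\tau)$ paths each.

Several ingredients adapt known ideas. Lemma 6 uses star merging as in [6, 13]. Lemma 10 is a stable matching argument in the fixed-point form of [9]. Proposition 11 plays a short cut-matching game with an entropy-type potential, in the spirit of [12]. Section 6 uses ears and short cycles, as does [14].

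## 2. Conventions and quoted results

Logarithms are binary. The *density* of a graph $J$ is $e(J)/|J|$. Walls and their tangles are as in [1]. The *torso* of $X\subseteq V(G)$ is the graph on $X$ in which two vertices are adjacent if some path of $G$ joins them with no inner vertex in $X$.

We use the following results.

**(Q1)** A graph has treewidth at least $h$ if and only if it has a bramble of order at least $h+1$ [18]. An $n$-vertex graph of treewidth less than $h$ has fewer than $hn$ edges. It also has a set of at most $hn/s$ vertices whose deletion leaves components of size at most $s$.

**(Q2)** Let $Y\subseteq V(G)$. Consider either the paths with two distinct ends in $Y$ that meet a given vertex set, or the paths whose ends lie in different parts of a given partition of $Y$. Each of these families satisfies $\tau\le2\nu$. Both are cases of the theorem on non-zero paths in group-labelled graphs [5].

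**(Q3)** Let $H$ be as in Theorem 1. Then $H$ uses at most two labels $\alpha,\beta$. Moreover there is a $t$ such that every labelled graph that is strongly $t$-rich, with respect to its $\alpha$-labelled and its $\beta$-labelled vertices, contains a labelled $H$-expansion.

This is established in the proof of [1, Theorem 13] (arXiv numbering). Strong richness excludes the third outcome of the theorem of [11] quoted there as Theorem 8. The other two outcomes give an expansion by Lemmas 9, 10, 15 and 19 of [1].

**(Q4)** For every $m$ there is an $\omega$ such that every $G$ with $A,B\subseteq V(G)$ satisfies one of the following [15, the segregated grid theorem for two colours].

- $G$ has a $2m\times2m$ grid model in whose first column $m$ consecutive branch sets meet $A$ and the other $m$ meet $B$.
- Some $X\subseteq V(G)$ has a torso of treewidth at most $\omega$, and each component of $G-X$ misses $A$ or $B$.

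**(Q5)** Let $(H,T)$ be as in Theorem 2. If $(G,S)$ has no model of $(H,T)$, then some $X\supseteq S$ has a torso of treewidth $|H|^{O(1)}$ [10, Theorem 8]. For $S=V(G)$ this is the polynomial grid theorem.

**Lemma 4.** *If $G'$ is $w$-rich and every component of $G'-X$ misses $A$ or $B$, then the torso of $X$ has treewidth at least $w-1$.*

*Proof.* Every bramble element meets $X$. The trace on $X$ of a connected set is connected in the torso. Applying this to single elements and to unions of two elements shows that the traces form a bramble. Its order is at least $w$. ∎

## 3. Three lemmas on graphs

Clique models of logarithmic size in dense graphs were found in [8]. We need polynomial constants, so we give a proof.

**Lemma 5.** *Every $n$-vertex graph of density at least $13p^2$ has a $K_p$-model on $O(p^3\log n)$ vertices.*

*Proof.* Put $q=6p$ and consider a graph of density at least $\rho>0$ on at most $n$ vertices. We find a rooted tree $T$ of depth $O(q\log n)$ and a set $U$ disjoint from $T$ such that every vertex of $U$ has a neighbour in $T$. The set $U$ will have density at least $(1-3/q)\rho-q$, provided this number is positive.

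Pass to a subgraph of maximum density. Let $\iota(S)$ be the number of edges incident with a vertex set $S$. Then $\iota(S)\ge\rho|S|$ for all $S$.

Start with a single discovered vertex, forming layer $L_0$. Process the vertices of $L_0,L_1,\dots$ in turn. If $v\in L_j$ has at least $\deg(v)/q$ undiscovered neighbours, call $v$ *open*, discover these neighbours, and put them in $L_{j+1}$. Otherwise do nothing.

Let $S_j=L_0\cup\dots\cup L_j$, and take the first $j$ with $\iota(S_{j+1})\le(1+1/q)\iota(S_j)$. Then $j=O(q\log n)$. The open vertices of $S_j$ span a tree $T$ of depth at most $j$. Put $S=S_{j+1}$ and $U=S\setminus V(T)$. Every vertex of $U$ was discovered from $T$.

An edge incident with $S$ but not contained in $U$ is of one of three kinds.

- It is not incident with $S_j$. There are at most $\iota(S)/q$ such edges.
- It is incident with $T$. There are at most $\sum_{v\in T}\deg(v)\le q|S|$ such edges.
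- It leaves $S$ from a non-open vertex of $S_j$. There are at most $2\iota(S)/q$ such edges.

Hence $e(U)\ge((1-3/q)\rho-q)|S|$, as required.

Apply this $p$ times, each time inside the previous set $U$. After $i$ steps the density is at least $13p^2-12.5pi>0$. We obtain disjoint trees $T_1,\dots,T_p$ such that the root of $T_j$ has a neighbour in $T_i$ whenever $i<j$. In each $T_i$ keep only its root and the paths from the root to these neighbours. ∎

**Lemma 6.** *Let $\Delta,d,h,s$ be positive integers and let $\Gamma$ have maximum degree at most $\Delta$. Suppose that*

1. *every subgraph on at most $2\Delta s^2$ vertices has treewidth less than $h$, and*
2. *every minor with branch sets of size at most $s$ has density less than $d$.*

*Then we can delete at most $4d\Delta h|\Gamma|/s$ vertices so that all components have size at most $s$.*

*Proof.* Partition $V(\Gamma)$ into connected parts of size at most $s$, minimising the number $x$ of edges between parts. By (2) the quotient graph is a union of $2d$ forests, hence of $4d$ star forests. One of these star forests accounts for at least $x/(4d)$ edges of $\Gamma$.

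Merge the parts of each of its stars. A merged set $S$ has at most $s+\Delta s^2$ vertices. By (1) and (Q1), it splits into at most $h|S|/s$ singletons and the components left by deleting them, each of size at most $s$. In this new partition, at most $\Delta h|\Gamma|/s$ edges inside merged sets join different parts.

Minimality gives $x/(4d)\le\Delta h|\Gamma|/s$. Delete one end of each of the $x$ edges. ∎

The last lemma is a standard fact.

**Lemma 7.** *For all $d,\ell$ there is a $d^*$ such that every graph of density at least $d^*$ has a subgraph obtained from a graph of density at least $d$ by replacing every edge with a path of length $2^\ell$.*

*Proof.* By iteration it suffices to treat $\ell=1$. Pass to an $n$-vertex subgraph of minimum degree at least $d^*$. Put each vertex into a set $S$ independently with probability $1/(16d)$. If $d^*$ is large, Markov's inequality gives an outcome in which $|S|\le n/(4d)$ and at least $n/2$ vertices outside $S$ have more than $2d$ neighbours in $S$.

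Assign to these vertices, one at a time, an unused pair of their neighbours in $S$. If this gets stuck, the used pairs contain a $K_{2d+1}$. Otherwise they form a graph on $S$ with at least $n/2$ edges. Either graph has density at least $d$. ∎

## 4. From a hitting set to a robust system of paths

Let $\mathcal F$ and $k$ be as in Theorem 3, and write $\tau=\tau(\mathcal F)$.

Call a vertex set **cohesive** if for every $Z\subseteq V(G)$ there are at most $k$ connected subgraphs of $G-Z$ that together contain all but at most $2|Z|+4k$ of its vertices. Call it **strongly cohesive** if these subgraphs can always be chosen 2-connected. Both properties pass to subsets.

**Lemma 8.** *There are $N\ge(\tau-9k)/8$ disjoint paths $P_1,\dots,P_N$, where $P_i$ runs from $a_i\in A$ to $b_i\in B$, such that $A_0=\{a_1,\dots,a_N\}$ and $B_0=\{b_1,\dots,b_N\}$ are cohesive. If all members of $\mathcal F$ are 2-connected, these sets can be chosen strongly cohesive.*

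*Proof.* Let $X$ be a minimum hitting set. To each $Z$ we associate a set $Z'\supseteq Z$ with $|Z'|\le|Z|+2k$, and at most $k$ *main* subgraphs. They will lie in distinct components of $G-Z'$ and contain every member of $\mathcal F$ that avoids $Z'$.

In the general case, let $Z'=Z$ and take the components that contain a member.

In the 2-connected case, start with $Z'=Z$. Suppose a component of $G-Z'$ has two blocks containing members. Write it as $C_1\cup C_2$, where $C_1\cap C_2$ is a single vertex $z$ and each $C_i$ contains a member. Add $z$ to $Z'$, and repeat.

To bound the number of steps, let $\nu'$ be the packing number in $G-Z'$ and let $\kappa$ be the number of components containing a member. If both $C_1-z$ and $C_2-z$ contain members, the step increases $\kappa$. Otherwise it decreases $\nu'$, and it decreases $\kappa$ by at most one. So $2\nu'-\kappa\in[0,2k]$ decreases in every step. At the end, take the blocks that contain a member as the main subgraphs.

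In both cases, $Z'$ together with the vertices of $X$ in main subgraphs is a hitting set. Hence

$$\text{at most } |Z'| \text{ vertices of } X \text{ lie outside the main subgraphs.}\tag{1}$$

Next we find $Y\subseteq X$ with $|Y|\ge(\tau-9k)/4$ and two families $(R_x)_{x\in Y}$ and $(R'_x)_{x\in Y}$, each consisting of disjoint paths. Both $R_x$ and $R'_x$ start at $x$, the path $R_x$ meets $A$, and $R'_x$ meets $B$.

In the general case, every set separating $X$ from $A$ is a hitting set. So Menger's theorem gives $\tau$ disjoint $X$–$A$ paths, and likewise for $B$. Take $Y=X$.

In the 2-connected case, let $Y'\subseteq X$, and let $m$ be the largest number of disjoint paths that meet $A$ and have two distinct ends in $Y'$. By (Q2), some $Z$ with $|Z|\le2m$ meets all such paths. A main block is 2-connected and meets $A$, so it contains at most one vertex of $Y'$. By (1), $|Y'|\le2m+3k$. The same holds for $B$. Apply this to $X$ and $A$, and select one end of each path. Then apply it to the selected vertices and $B$, and again select one end of each path. This gives $Y$.

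Now fix $Z$. By (1), all but at most $2|Z'|$ of the paths $R_x$ avoid $Z'$ and have their ends in $X$ inside main subgraphs. Each such path lies entirely in one main subgraph. So choosing a vertex of $A$ on each $R_x$ gives a cohesive set, which is strongly cohesive in the 2-connected case. Do the same with $B$ and the paths $R'_x$.

Every vertex lies in at most two of the connected graphs $R_x\cup R'_x$. By Menger's theorem there are at least $|Y|/2$ disjoint paths between the two chosen sets. ∎

It remains to bound $N$. Until Section 7, richness refers to $A_0$ and $B_0$, which implies richness for $A$ and $B$. We may assume that $w$ exceeds a suitable absolute constant. Put

$$h=w(w+1),\qquad \Delta=w^8.$$

A **system** consists of at most $w$ families, each of at most $N$ disjoint paths, such that the union of any two intersecting members meets both $A_0$ and $B_0$. Paths in different families count as different members.

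The system is **robust** if its intersection graph $\Gamma$ has maximum degree at most $\Delta$, and $\operatorname{tw}(\Gamma-X)\ge h$ whenever $|X|\le N/\Delta$.

**Lemma 9.** *If some members of a system have an intersection graph of treewidth at least $h$, then their union is $w$-rich.*

*Proof.* Take a bramble of order greater than $h$ in the intersection graph. Its singleton elements form a clique, so there are at most $w$ of them. Discarding them leaves order greater than $w^2$. Replace each remaining element by the union of its paths. This gives a bramble whose elements meet both $A_0$ and $B_0$. Every vertex lies on at most $w$ paths, so its order is at least $w$. ∎

The next lemma is the source of the degree bound.

**Lemma 10.** *Let $\mathcal P$ and $\mathcal Q$ be two families, each consisting of disjoint paths with specified first vertices, and let $D\ge1$ be an integer. We can replace every path by a nonempty initial segment so that each segment meets at most $D$ segments of the other family, and meets exactly $D$ if its path was shortened.*

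*Proof.* Given a choice $y$ of initial segments for $\mathcal Q$, let $f(y)$ choose for each $P\in\mathcal P$ the longest initial segment meeting at most $D$ segments of $y$. A vertex lies in at most one segment of $y$. So the chosen segment is nonempty, and it meets exactly $D$ segments unless it is all of $P$. Define $g$ symmetrically.

Both maps reverse inclusion, so $g\circ f$ preserves inclusion. Iterating $g\circ f$ from the full paths therefore reaches a fixed point $y$. Take $f(y)$ and $y$. ∎

**Proposition 11.** *If $N\ge10kw^6$, then there is a robust system.*

*Proof.* Suppose not, and put $s=w^6$. A *linkage* is a family of disjoint paths from $A_0$ to $B_0$.

**Claim A.** *From any collection of at most $w$ linkages we can delete at most $N/(64w)$ paths so that every component of the intersection graph has size at most $s$.*

For each pair of linkages apply Lemma 10 with $D=w^7$. Start the paths of one linkage at $A_0$ and those of the other at $B_0$. The segments form a system with at most $2N$ members.

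If its intersection graph had at least $(2h+1)N$ edges, then at least $2hN$ would survive any deletion of $N/\Delta$ vertices. By (Q1) the system would be robust. So there are fewer edges, and at most $2(2h+1)N/D$ paths were shortened.

Delete every path that was shortened for some pair. This deletes $O(N/w^3)$ paths. The remaining full paths form a system whose intersection graph has maximum degree at most $wD=\Delta$. It is not robust, so deleting at most $N/\Delta$ more paths makes the treewidth less than $h$. By (Q1), deleting a further $hwN/s$ leaves components of size at most $s$. In total we deleted $O(N/w^3)$ paths, which proves the claim for large $w$.

**Claim B.** *Let $\Pi$ be a partition of $[N]$ into parts of size at most $s$. The parts can be coloured red and blue so that there is a linkage of at least $N/32$ paths, each from an $a_i$ with $i$ red to a $b_j$ with $j$ blue.*

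Take a maximum family of disjoint paths joining vertices $a_i,a_j$ with $i,j$ in different parts, and let $m$ be its size. By (Q2), some $Z$ with $|Z|\le2m$ meets all such paths. Then every connected subgraph of $G-Z$ has at most $s$ vertices of $A_0$. Cohesiveness gives $N\le ks+4m+4k$, so $m\ge N/8$.

Colour the parts so that at least half of these paths join a red $a_i$ to a blue $a_j$. Add $P_j$ to each such path. We obtain at least $N/16$ connected graphs, each containing a red $a_i$ and a blue $b_j$, with no vertex in more than two of them. Menger's theorem proves the claim.

We now construct linkages $\mathcal L_0,\dots,\mathcal L_{w-1}$ and partitions $\Pi_0,\dots,\Pi_{w-1}$ of $[N]$, starting with $\mathcal L_0=\{P_1,\dots,P_N\}$.

Given $\mathcal L_0,\dots,\mathcal L_j$, apply Claim A to them. Put $i$ and $i'$ in the same part of $\Pi_j$ if $P_i$ and $P_{i'}$ survive in the same component. Indices of deleted paths form singleton parts. If $j<w-1$, obtain $\mathcal L_{j+1}$ by applying Claim B to $\Pi_j$.

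For $g\ge1$, the indices of the ends of the paths in $\mathcal L_g$ define a matching $M_g$ on $[N]$. It has at least $N/32$ edges, each joining different parts of $\Pi_{g-1}$.

For $j\ge g$, an edge $ii'$ of $M_g$ lies inside a part of $\Pi_j$ unless its path, $P_i$ or $P_{i'}$ was deleted in defining $\Pi_j$. As $M_g$ is a matching, there are at most $N/(64w)$ exceptions. So the set $M'_g$ of edges of $M_g$ that lie inside a part of $\Pi_j$ for all $j\ge g$ has size at least $N/64$.

Let $C_j(i)$ be the component of $i$ in the graph $([N],M'_1\cup\dots\cup M'_j)$, and put

$$\Phi_j=\sum_{i\in[N]}\log|C_j(i)|.$$

Each $C_j(i)$ lies inside a part of $\Pi_j$. Hence $\Phi_j\le N\log s$, and every edge of $M'_{j+1}$ joins two different components. The component of at least one of its ends at least doubles, so $\Phi_{j+1}\ge\Phi_j+N/64$. Therefore $(w-1)/64\le6\log w$, which is false for large $w$. ∎

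## 5. Proof of Theorem 3(i)

By Lemma 8 we may assume $N\ge10kw^6$. Let $\Gamma$ be the intersection graph of a robust system, so $|\Gamma|\le wN$. Put $d=13(h+1)^2$ and $s=8d\Delta^2hw$.

Let $|X|\le N/(2\Delta)$. Suppose $\Gamma-X$ satisfied both hypotheses of Lemma 6. Then deleting at most $N/(2\Delta)$ more vertices would leave components of size at most $s$, all of treewidth less than $h$. This contradicts robustness.

So one of the hypotheses fails. Using Lemma 5 if the second one fails, we find in $\Gamma-X$ a subgraph of treewidth at least $h$ on at most $L=w^{O(1)}\log N$ vertices.

Choose such subgraphs repeatedly, letting $X$ consist of the vertices already used and their neighbours. We get at least $N/(2\Delta(\Delta+1)L)$ disjoint subgraphs with no edges between them. The corresponding unions of paths are disjoint in $G$, and they are $w$-rich by Lemma 9.

Each of them contains a member of $\mathcal F$, so $N/\log N\le w^{O(1)}k$. Hence $\tau\le8N+9k\le w^{O(1)}k\log(k+1)$. ∎

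## 6. Proof of Theorem 3(ii)

A rich subgraph may reach $A$ and $B$ only along pendant paths. We will close many such paths into short cycles.

### 6.1 A dichotomy

**Lemma 12.** *For all $w,d$ there is a $c$ such that, if $N\ge ck$, one of the following holds.*

*(a) $G$ has at least $N/c$ disjoint $w$-rich subgraphs.*

*(b) $G$ has a minor $J$ with $|J|\ge N/c$, density at least $d$ and maximum degree at most $c$, in which every branch set meets both $A_0$ and $B_0$.*

*Proof.* Take a robust system with intersection graph $\Gamma$, and discard its isolated members. Choose a maximal induced matching in $\Gamma$. Every vertex of $\Gamma$ is within distance 2 of this matching. For each matching edge, the union of its two paths forms an initial *part*. The parts are disjoint and connected, and each meets both $A_0$ and $B_0$.

Run through the families of the system twice. When a family is treated, consider each of its paths that meets a current part. Add every maximal unassigned subpath of it to a part that is adjacent along the path. At the end, the parts cover the union of the system.

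There are at most $2w$ steps, so a part meets only members within distance $2w+1$ of its matching edge. Hence, for some $\mu=\mu(w)$, every part meets at most $\mu$ members and every member meets at most $\mu$ parts. Contract the parts in the union of the system. The resulting graph $Q$ has maximum degree at most $\mu^2$, and $|Q|\le N$.

Put $\varepsilon=1/(4\mu\Delta)$ and $s=4d\mu^2w/\varepsilon$. Choose a maximal collection of disjoint subgraphs of $Q$, each of one of two kinds:

- a graph of treewidth at least $w$ on at most $2\mu^2s^2$ vertices;
- a model, with branch sets of size at most $s$, of a graph of density at least $d$.

Suppose they cover at least $\varepsilon N$ vertices. Then one kind covers at least $\varepsilon N/2$ vertices. The first kind gives (a), since a bramble of $Q$ lifts to $G$. The second kind gives (b).

Otherwise, by Lemma 6, deleting at most $2\varepsilon N$ vertices of $Q$ leaves components of size at most $s$. Delete from $\Gamma$ the at most $N/(2\Delta)$ members that meet the corresponding parts. Every remaining component of $\Gamma$ has size at most $\mu s$. By robustness, those of treewidth at least $h$ contain more than $N/(2\Delta)$ vertices in total. Lemma 9 gives (a). ∎

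### 6.2 The frame

Put $q=400t$ and $\ell=100q$, and let $p$ be the number of vertices of the elementary $8t$-wall. All constants below depend only on $t$. We may assume that $N/k$ exceeds any given such constant.

We construct a subgraph $K$ whose vertex set is partitioned into connected **zones**, $n$ of which are called **cells**. Each cell contains $2\ell$ **ports**, which have degree 2 in $K$.

At each port starts a **tail**, a possibly trivial path that meets $K$ only in that port. The tails are disjoint, and the last vertex of a tail is its **root**. The ports of each cell form two **groups** of size $\ell$. One group has its roots in $A_0$ and the other has its roots in $B_0$.

Apply Lemma 12 with parameters large enough for the following two constructions.

**Case (a).** Take an elementary $2\ell$-wall. For each of its first $2\ell$ vertical paths, subdivide the top-row edge just to the right of that path, and attach a leaf to the new vertex. Colour the first $\ell$ leaves $A_0$ and the others $B_0$.

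This coloured graph has a colour-respecting model in a sufficiently large grid as in (Q4). By Lemma 4 and (Q4), it has such a model in every $w$-rich subgraph when $w$ is large. It is subcubic and only its leaves are coloured. So every $w$-rich subgraph contains a subdivision of it with the leaves in $A_0$ and $B_0$ as prescribed.

Let $K$ be the union of the resulting disjoint walls. The walls are the zones, all zones are cells, and the pendant paths are the tails.

**Case (b).** Let $d^*$ be given by Lemma 7 for $26p^2$ and $\ell$, and let $J$ have density at least $2d^*$. Take a maximal family of disjoint subgraphs of $J$ as in Lemma 7. At least $d^*|J|$ edges are incident with them. Since $J$ has bounded degree, they cover $\Omega(N)$ vertices.

Their union is a subdivision of a graph $J'$ of bounded degree and density at least $26p^2$, with $n=\Omega(N)$ edges. Each edge is subdivided at least $2\ell$ times. Discard the isolated vertices of $J'$.

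For each edge $e=uv$ of $J'$, choose a path $R_e$ of $G$ from the branch set of $u$ to that of $v$ whose interior runs through the branch sets of the subdividing vertices. The interior of $R_e$ is a cell. In $2\ell$ of these branch sets choose a shortest path from $R_e$ to $A_0$ or to $B_0$, with $\ell$ of each kind. These are the tails.

In the branch set of each $u\in V(J')$ choose a minimal tree containing the ends of the paths $R_e$ at $u$. These trees are the remaining zones. Let $K$ be the union of the trees and the paths $R_e$.

**Properties of the frame.** In both cases there is a constant $c_0\ge1$ such that $N/c_0\le n\le N$ and every tree zone is adjacent to at most $c_0$ cells. We may assume $n>k$.

Moreover, $K$ has a spanning forest $F_0$ of maximum degree at most 3 with at most $4n$ components. This is clear in case (a). In case (b), the tree at $u$ has at most $\deg_{J'}(u)$ leaves, so it becomes subcubic after deleting at most that many edges. Together with the cells, this gives at most $|J'|+2n+n\le4n$ components.

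### 6.3 Turning tails into ears

Let $F$ be the union of $K$ and the tails. We modify $F$ step by step and maintain a set $Z$ of *landing points*, initially empty. Call a root *served* if its tail is trivial or has already been replaced.

An unserved root $x$ is *available* if its tail avoids $Z$, and some 2-connected subgraph of $G-Z$ contains $x$ and two other roots.

While some group has fewer than $q$ served roots and has an available root $x$, do the following. Let $T$ be the tail of $x$, let $y$ be its port, and put $F^-=F-(V(T)\setminus\{y\})$. The other roots lie in $F^-$. So $G-Z$ has two paths from $x$ to $F^-$ that share only $x$ and meet $F^-$ only in their ends.

We may assume that one of these paths ends at $y$. Indeed, follow $T$ from $y$ until it first meets one of them, and reroute that path along $T$.

The union of the two paths runs from $y$ through $x$ to another vertex $z$ of $F^-$. Call it the **ear** of $x$, and call its edge at $z$ its **last edge**. Replace $F$ by the union of $F^-$ and this ear, and add $z$ to $Z$. No earlier ear is damaged, because $T$ contained no landing point.

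When the process stops, $|Z|\le2qn$. At most $|Z|$ of the remaining tails meet $Z$. By strong cohesiveness, all but at most $4|Z|+8k$ roots lie in at most $2k$ 2-connected subgraphs of $G-Z$. Those subgraphs with fewer than three roots account for at most $4k$ roots. So the number of unserved, unavailable roots is at most

$$5|Z|+12k\le11qn.$$

A group with fewer than $q$ served roots has more than $99q$ such roots. Therefore

$$\text{all but at most } n/9 \text{ groups have at least } q \text{ served roots.}\tag{2}$$

Let $F_1$ consist of $F_0$, the remaining tails, and the ears without their last edges. This is a spanning forest of $F$ with maximum degree at most 3 and at most $4n$ components. Let $F_2$ be $F_1$ together with the last edges. The landing points are distinct, so $F_2$ has maximum degree at most 4.

Call a vertex *special* if its degree in $F$ is not 2, if it is an end of a last edge, or if it is an end of an edge of $K$ joining two zones. The **weight** $\|Y\|$ of a vertex set or subgraph is its number of special vertices. We have $\|F\|\le c_1n$ for some constant $c_1$.

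### 6.4 Packing

We greedily choose disjoint 2-connected, strongly $t$-rich subgraphs of $F$, each containing a wall and having weight $O(\log n)$. Let $U$ be the vertex set of those chosen so far. We show that another can be chosen whenever $\|U\|\le n/(10c_0)$. This gives $k=\Omega(n/\log n)$, which proves Theorem 3(ii).

**Step 1: most ears lie on short cycles.** Call an ear *good* if it is contained in a cycle of $F_2-U$ that has weight at most $c_1(2\log(9n)+2)$ and uses an edge of $K$ at the port of the ear. We claim that fewer than $22n$ ears are bad.

A non-special vertex of $U$ has both its neighbours in $U$. So $F_1-U$ has at most $4n+3\|U\|\le7n$ components. Delete at most $n$ more vertices so that every component has weight at most $c_1$. To do so, root the trees and repeatedly delete a lowest vertex whose subtree has weight greater than $c_1$. At most $9n$ components result.

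Every vertex is an end of at most two last edges. So at most $2\|U\|+2n\le4n$ last edges have lost an end.

Suppose there are $22n$ bad ears. Their surviving last edges define a multigraph on the components, with at least $18n$ edges and at most $9n$ vertices. It has a subgraph of minimum degree at least 3, and hence a cycle of length at most $2\log(9n)+2$, possibly a loop or two parallel edges. This lifts to a cycle $C$ of $F_2-U$ within the weight bound. The cycle $C$ uses at least one last edge, and all its last edges belong to bad ears.

Among these ears, let $E$ be the one constructed latest. An edge of $F$ at an inner vertex of $E$ either belongs to $E$ or is the last edge of a later ear. At the port of $E$, the only further edges belong to $K$. Hence $C$ contains all of $E$ and continues along an edge of $K$. So $E$ is good, a contradiction.

**Step 2: choosing a wall.** Call a port *good* if its tail is trivial or its ear is good. At most $44n/q\le n/9$ groups have more than $q/2$ bad ears. By (2), at least $7n/9$ cells have at least $q/2\ge8t$ good ports in each of their two groups.

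Call a zone *spoilt* if it meets $U$ or has weight greater than $10c_0c_1$. A previously chosen subgraph has a special vertex in every zone it meets: it either leaves that zone or has a vertex of degree at least 3 inside it. So at most $n/(5c_0)$ zones are spoilt.

From the $7n/9$ cells above, discard those that are spoilt or adjacent to a spoilt tree zone. More than $n/2$ cells remain.

In case (a), let $W$ be any remaining cell.

In case (b), the remaining cells correspond to a subgraph of $J'$ of density at least $13p^2$. By Lemma 5, this subgraph has a $K_p$-model on $O(\log n)$ vertices. Walls are subcubic, so the model contains an $8t$-wall. Lift it to a wall $W$ in $K$, using the paths $R_e$ and minimal subtrees of the tree zones. Each vertical path of $W$ contains a remaining cell.

In both cases $W$ avoids $U$ and has weight $O(\log n)$. For each of $A_0$ and $B_0$, we can select $8t$ good ports with roots in that set which lie in disjoint connected subgraphs of $W$, each containing a vertical path.

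**Step 3: adding the cycles.** For each selected port that has an ear, add a cycle witnessing that the ear is good. Call the resulting graph $W^+$.

Both edges of $K$ at a selected port belong to $W$, so every added cycle shares an edge with $W$. Hence $W^+$ is 2-connected. It avoids $U$ and has weight $O(\log n)$. Since $W^+\subseteq W\cup F_2$, its maximum degree is at most 7.

Equip $W^+$ with the tangle of $W$. Let $|Y|<t$, and let $L$ be the large block of $W^+-Y$. Suppose that $L$ misses $A_0$; the argument for $B_0$ is the same.

Extend the $8t$ subgraphs from Step 2 along their ears as far as their roots. This gives disjoint connected subgraphs $S_1,\dots,S_{8t}$ of $W^+$, each containing a vertical path and a root in $A_0$. More than $7t$ of them avoid $Y$.

Each such $S_i$ meets $L$. Otherwise it would lie strictly on the small side of a separation of order at most $|Y|+1$. This is impossible, since the large side contains a horizontal path of $W$, and that path meets $S_i$.

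For each such $i$, let $C_i$ be the component of $W^+-Y-V(L)$ containing the root of $S_i$. As $L$ is a block, $C_i$ has at most one neighbour in $L$. Since $S_i$ reaches $L$, that neighbour exists and lies in $S_i$. So the components $C_i$ are distinct.

By 2-connectivity, each $C_i$ has a neighbour in $Y$. But $Y$ has at most $7|Y|<7t$ neighbours, a contradiction. Thus $W^+$ is strongly $t$-rich. ∎

### 6.5 Hosts without a $K_r$ minor

If $G$ has no $K_r$ minor, the same proof gives $\tau\le c(t,r)\,k$.

Require density at least $13r^2$ in Lemma 12. By Lemma 5, only case (a) can occur, and there $W$ has bounded weight.

The multigraph in Step 1 is a minor of $G$. If it has at least $117r^2n$ edges, Lemma 5 shows that it has a loop or two parallel edges. So we may replace the weight bound in the definition of a good ear by $2c_1$, and then fewer than $121r^2n$ ears are bad.

With $q=2400r^2t$ the counts in Step 2 remain valid, and every $W^+$ has bounded weight. Hence $k=\Omega(n)$.

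## 7. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** If $H$ uses fewer than two labels, add new labels and give them to every vertex of $G$. Let $A$ and $B$ be the vertices of $G$ labelled $\alpha$ and $\beta$.

Let $\mathcal F$ consist of the labelled $H$-expansions in which every leaf of every tree $X_v$ is incident with an edge to another tree. Every labelled expansion can be pruned to one of these. They are 2-connected because $H$ is, and they meet both $A$ and $B$. Now (Q3), Theorem 3(ii) and Section 6.5 give the two upper bounds.

For the lower bound we use the usual example (see [3]). Take $n$-vertex graphs of treewidth $\Omega(n)$ and girth $\Omega(\log n)$, and give every vertex every label. Then all $H$-expansions are labelled. Since $H$ is planar, deleting a hitting set leaves bounded treewidth, so $\tau=\Omega(n)$. Since $H$ contains a cycle, $\nu=O(n/\log n)$. ∎

**Proof of Theorem 2.** If $T=\emptyset$, we may take $S=V(G)$.

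First suppose $H$ is connected. Let $\mathcal F$ be the family of connected subgraphs containing a model of $(H,T)$, and let $A=B=S$. By (Q5) and Lemma 4, Theorem 3(i) applies with $w=|H|^{O(1)}$.

For general $H$ we use the following observation.

> **(†)** Suppose the torso of $X$ has treewidth less than $\omega$. Suppose $(H',T')$ has $m$ components, and every model of each component meets $X$. Then there are $k$ disjoint models of $(H',T')$, or at most $mk\omega$ vertices meet all of them.

To see this, fix a tree-decomposition of the torso of width less than $\omega$. For a model of one component, the bags that meet it form a subtree. As in Lemma 4, models with disjoint subtrees are disjoint. If some component does not have $mk$ disjoint subtrees, then fewer than $mk$ bags meet all its models. Otherwise we can choose $k$ subtrees for each component so that all the chosen subtrees are disjoint [17, (8.6)]. This proves (†).

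Draw the components of $H$ side by side, and join a new vertex to one outer vertex of each. This gives a connected plane graph $H^+$ with $T$ on its outer face. Call a vertex set *small* if it has size $|H|^{O(1)}k\log(k+1)$.

If $(H^+,T)$ has $k$ disjoint models, we are done. Otherwise, by the connected case, we may delete a small set and assume it has none. By (Q5), some $X\supseteq S$ then has a torso of treewidth less than $\omega=|H|^{O(1)}$.

Let $H_0$ be the union of the components of $H$ that miss $T$, and let $H_1$ be the rest of $H$. If $H_0$ is empty, apply (†). Otherwise apply the connected unrooted case to $H_0^+$ in $G-X$. There are two outcomes.

*There are $k$ disjoint models of $H_0^+$ in $G-X$.* They lie in at most $k$ components of $G-X$. Delete the at most $k\omega$ neighbours of these components. They become components of the remaining graph and contain no vertex of $S$, so every model of $(H_1,T)$ avoids them. Applying (†) to $(H_1,T)$ gives either $k$ disjoint models of $(H,T)$ or a small hitting set.

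*A small set meets all models of $H_0^+$ in $G-X$.* Delete this set. By (Q5), $G-X$ now has treewidth $|H|^{O(1)}$. The neighbourhood of each of its components is a clique of the torso, so the whole remaining graph has treewidth $|H|^{O(1)}$. Apply (†) to $(H,T)$ with $X$ the whole vertex set. ∎
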